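\documentclass[]{article}

\usepackage[utf8]{inputenc}
\usepackage[hidelinks]{hyperref}
\usepackage{times}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage[round]{natbib}
\usepackage{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bernoulli}{\mathrm{Bernoulli}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathcal M}
\newcommand{\F}{\mathcal F}
\newcommand{\Msym}{\M^{\operatorname{sym}}}
\newcommand{\zero}{\mathbf 0}

\title{One Signed Product: A Short Proof of Optimal Merging\\ for Private Distinct Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Bitmap sketches count distinct items in little space, and randomized response makes them differentially private. The main theorem of Hehir, Ting, and Cormode shows that such sketches can still be merged: a randomized operation turns noisy copies of several bits into a noisy copy of their logical \textit{or}, with the least noise possible. We give a short, self-contained proof for any number of sketches and any privacy budgets. It uses a single signed product twice. Evaluated on the noisy bits, the product gives the merge. Used to weight the true inputs, it shows that no merge does better. Each use takes a few lines, and the second applies unchanged to other differentially private encodings of the bits.
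\end{abstract}

\section{Introduction}

Systems that report numbers of distinct users or events often keep a small sketch of each dataset and combine the sketches when a query asks about a union. For bitmap sketches such as PCSA \citep{flajolet1985}, the combination is a bitwise \textit{or}.

When the data are sensitive, each sketch can be protected by flipping its bits at random. This gives differential privacy (DP) even if the hash functions are public. However, the \textit{or} of two flipped bits is no longer a noisy copy of the \textit{or} of the originals: its distribution reveals whether one or both of them were set. The Sketch-Flip-Merge (SFM) method of \citet{hehir2023sfm} repairs this with a merge that is itself random. Their main theorem says that $k$ sketches with budgets $\eps_1, \dots, \eps_k$ can be merged into one with budget $\eps^*$, where
\begin{equation}
\label{eq:budget}
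1 - e^{-\eps^*} = \prod_{i=1}^k \left(1 - e^{-\eps_i}\right),
\end{equation}
and that no larger budget can be attained.

In this note we derive both halves of the theorem from the product $\prod_i (-e^{-\eps_i})^{y_i}$.

\textbf{Related Work.} The only complete proof we know is the original one \citep[Theorems~4.8 and A.2; we use the numbering of the arXiv version]{hehir2023sfm}. It leaves the output noise as an unknown and solves for the merge by inverting a Kronecker product, which yields $2^k$ constraints on that unknown. It then finds the two extreme constraints, shows that one implies the other, and solves the remaining one to reach Eq.~\ref{eq:budget}. Kronecker inverses were used earlier for estimation under randomized response by \citet{vinterbo2018}.

The work closest to ours is \citet{hehir2023easier}, which estimates the \textit{or} of noisy bits without bias by multiplying debiased bits. Our product is an affine function of that estimator, and our computation of its mean is Hehir's in different coordinates. The note also observes that debiasing the SFM merge probability gives the same estimator, by inspection of the inverse matrix in general and with a proof for equal budgets. The closed form in Eq.~\ref{eq:merge} below is therefore implicit there. However, the note takes the merge theorem as given. It does not reprove that the merge probabilities lie in $[0,1]$ or that $\eps^*$ is optimal, and these two points account for most of the original proof.

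For impossibility results, \citet{kairouz2014} combine the product structure of a multi-party protocol with one DP inequality per party, and use linear programming duality to show that randomized response is optimal for computing functions of private bits. Our optimality argument is an explicit dual certificate built from the same two ingredients. They also point out that any DP mechanism on a bit can be simulated from randomized response, which is another reason why such bounds extend to arbitrary mechanisms.

\textbf{Contributions.} We prove the merge theorem at full strength without appealing to any earlier result. In the coordinates $e^{-\eps_i}$, validity of the merge reduces to the fact that a product of numbers in $(0,1)$ is at most each of its factors. Optimality reduces to expanding a product of nonnegative terms. No inverse matrix is computed, and there is no system of constraints to solve. The same lines give a bound for all DP encodings with discrete outputs (Corollary~\ref{cor:any}). The separate results of \citet{hehir2023sfm} on deterministic merging and cardinality estimation are not reproved here.

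\textbf{Outline.} Section~\ref{sec:background} defines the noise model. Section~\ref{sec:merging} states the theorem and two consequences, and Section~\ref{sec:discussion} concludes. The proofs are in Appendix~\ref{sec:proofs}.

\textbf{Notation.} The symbols $\lor$, $\land$, and $\lnot$ stand for bitwise \textit{or}, \textit{and}, and \textit{not}. We use $\zero$ for the all-zero string, $\otimes$ for the Kronecker product, and $\overset D=$ for equality in distribution. Vectors of length $2^k$ are indexed by $\{0,1\}^k$ in lexicographic order.

\section{Background and Problem Setup}
\label{sec:background}

All we need to know about a sketch is that it is a vector in $\{0,1\}^d$, that one item affects at most one bit, and that unions correspond to $\lor$. Privacy can then be defined one bit at a time.

\begin{definition}[\citealp{dwork2006}]
A randomized algorithm $\M$ with input in $\{0,1\}$ and a countable set of outputs is \textbf{$\eps$-DP} if $\Pr(\M(b) = y) \geq e^{-\eps} \Pr(\M(1-b) = y)$ for each bit $b$ and each output $y$.
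\end{definition}

Following \citet{hehir2023sfm}, let $\F_{p,q}$ be the mechanism that outputs a $\bernoulli(p)$ bit on input $1$ and a $\bernoulli(q)$ bit on input $0$. Classical randomized response \citep{warner1965} is the symmetric case.

\begin{definition}
For $\eps > 0$, put $q(\eps) = e^{-\eps}/(1 + e^{-\eps})$. The mechanism $\Msym_\eps$ flips each bit of its input independently with probability $q(\eps)$.
\end{definition}

On a single bit, $\Msym_\eps$ is $\F_{p,q}$ with $q = q(\eps)$ and $p = 1 - q$. Thus $q/p = e^{-\eps}$, and the mechanism is $\eps$-DP. A \textit{merge with budget $\eps'$} is a randomized map $g : \{0,1\}^k \to \{0,1\}$, applied independently at each position, such that
\[
g\big(\Msym_{\eps_1}(x_1), \dots, \Msym_{\eps_k}(x_k)\big) \overset D= \Msym_{\eps'}(x_1 \lor \dots \lor x_k)
\quad \text{for all } x_1, \dots, x_k \in \{0,1\}^d .
\]
The $k$ mechanisms and the merge use independent randomness throughout. A larger $\eps'$ means a less noisy merged sketch.

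\section{Merging Perturbed Bit Vectors}
\label{sec:merging}

Fix $k \geq 2$ and $\eps_1, \dots, \eps_k > 0$, and let $\eps^*$ be given by Eq.~\ref{eq:budget}. Write $a_i = e^{-\eps_i}$ and $a^* = e^{-\eps^*}$, so that $1 - a^* = \prod_i (1 - a_i)$. The signed product is
\[
w(y) = \prod_{i=1}^k (-a_i)^{y_i}, \qquad y \in \{0,1\}^k .
\]

\subsection{Randomized Merging}

The following statement contains the merge theorem in its original matrix form, together with the optimality claim that accompanies it.

\begin{theorem}[\citealp{hehir2023sfm}]
\label{thm:main}
For $y \in \{0,1\}^k$, let
\begin{equation}
\label{eq:merge}
t_y = \frac{1 - w(y)}{1 + a^*} .
\end{equation}
\begin{enumerate}
\item Every $t_y$ lies in $[0,1]$.
\item The map $g(y) \sim \bernoulli(t_y)$ is a merge with budget $\eps^*$. Moreover, $t = (K_1^{-1} \otimes \dots \otimes K_k^{-1})\, v^*$, where
\[
K_i = \begin{bmatrix} 1 - q(\eps_i) & q(\eps_i) \\ q(\eps_i) & 1 - q(\eps_i) \end{bmatrix},
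\qquad
v^* = \big(q(\eps^*),\, 1 - q(\eps^*),\, \dots,\, 1 - q(\eps^*)\big)^T .
\]
\item No merge has a budget larger than $\eps^*$.
\end{enumerate}
\end{theorem}

For two sketches, $a^* = a_1 + a_2 - a_1 a_2$, and the merge probabilities are
\[
(t_{00}, t_{01}, t_{10}, t_{11}) = \frac{1}{1 + a^*} \, (0,\; 1 + a_2,\; 1 + a_1,\; 1 - a_1 a_2) .
\]

The weight $-a_i$ is chosen to produce a cancellation. A true $1$ is reported as $0$ or $1$ with odds $a_i : 1$, so the $i$-th factor of $w$ has mean zero whenever the $i$-th true bit is set. One such factor makes the mean of the whole product vanish, whatever the other bits are. This is how the merge forgets the number of bits that were set. For optimality, the same weight appears in the DP inequality $\Pr(\M(0) = y) - a_i \Pr(\M(1) = y) \geq 0$, and we multiply $k$ of these inequalities together.

\subsection{Other Mechanisms and Operations}

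The optimality argument uses only the privacy of the input mechanisms, so changing the encoding cannot improve on $\eps^*$.

\begin{corollary}
\label{cor:any}
Let $\M_1, \dots, \M_k$ be independent mechanisms on one bit with countable output sets, where $\M_i$ is $\eps_i$-DP. If a randomized map $g'$ satisfies $g'(\M_1(x_1), \dots, \M_k(x_k)) \overset D= \F_{p,q}(x_1 \lor \dots \lor x_k)$ for all $x \in \{0,1\}^k$, then $q \geq e^{-\eps^*} p$.
\end{corollary}

\begin{remark}
\citet[Theorem~4.4]{hehir2023sfm} also analyze the deterministic \textit{xor} merge of \citet{pagh2021}, for which they obtain $p = 1/2$ and $q = e^{-\eps^*}/2$, and they note that it has the same $\eps^*$ as the randomized merge. Corollary~\ref{cor:any} accounts for the agreement: both merges attain the largest possible ratio $p/q$.
\end{remark}

The merge for \textit{and} \citep[Corollary~4.10]{hehir2023sfm} follows by negation.

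\begin{corollary}
\label{cor:and}
Theorem~\ref{thm:main} holds with $\land$ in place of $\lor$ if $t_y$ is replaced by $1 - t_{\lnot y}$ and $v^*$ by $(q(\eps^*), \dots, q(\eps^*), 1 - q(\eps^*))^T$.
\end{corollary}

\section{Discussion and Conclusion}
\label{sec:discussion}

The budget formula in Eq.~\ref{eq:budget} comes from one quantity computed in two ways. The number $\prod_i (1 - a_i)$ is the mean of $w$ on the noisy bits when all true bits are zero, which determines the noise of the merge. It is also the sum of $w$ over all true inputs, which determines the bound on every other merge. The construction and the bound therefore meet, with no optimization in between.

The proof also shows where the loss of accuracy under repeated merging comes from. By Corollary~\ref{cor:any}, it is forced by the privacy of the independently encoded inputs and the requirement that the law of the output bit depend on them only through their \textit{or}.

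\appendix

\section{Proofs of Main Results}
\label{sec:proofs}

\subsection{Proof of the Merge Theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Different positions of a sketch are treated independently, so we may take $d = 1$. Let $x \in \{0,1\}^k$ be the true bits, and let $Y_i = \Msym_{\eps_i}(x_i)$.

\textit{(1. Validity)} For each $j$ we have $1 - a^* = \prod_i (1 - a_i) \leq 1 - a_j$, so $a_j \leq a^* < 1$. Hence $|w(y)| \leq a^*$ for $y \neq \zero$, while $w(\zero) = 1$. In both cases $0 \leq 1 - w(y) \leq 1 + a^*$.

\textit{(2. Correctness)} The bit $Y_i$ equals $x_i$ with probability $1/(1 + a_i)$ and $1 - x_i$ with probability $a_i/(1 + a_i)$. Therefore
\[
\E\big[(-a_i)^{Y_i}\big] =
\begin{cases}
(1 - a_i^2)/(1 + a_i) = 1 - a_i, & x_i = 0, \\
(a_i - a_i)/(1 + a_i) = 0, & x_i = 1.
\end{cases}
\]
By independence, $\E[w(Y)]$ is $1 - a^*$ if $x = \zero$ and $0$ otherwise. So
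\[
\Pr(g(Y) = 1) = \E[t_Y] =
\begin{cases}
a^*/(1 + a^*) = q(\eps^*), & x = \zero, \\
1/(1 + a^*) = 1 - q(\eps^*), & x \neq \zero,
\end{cases}
\]
as required of a merge with budget $\eps^*$. Row $x$ of $K_1 \otimes \dots \otimes K_k$ is the law of $Y$, so this display says $(K_1 \otimes \dots \otimes K_k)\, t = v^*$. The matrix formula follows because $\det K_i = 1 - 2q(\eps_i) > 0$.

\textit{(3. Optimality)} Take a merge $g'$ with budget $\eps'$. It outputs $1$ with probability $q = q(\eps')$ when $x = \zero$, and with probability $p = 1 - q$ for every other $x$. Put $s_y = \Pr(g'(y) = 1)$, and let $P_i(\,\cdot \mid b)$ be the law of $Y_i$ when $x_i = b$. Privacy gives $P_i(y_i \mid 0) - a_i P_i(y_i \mid 1) \geq 0$. Multiplying over $i$ and expanding,
\begin{equation}
\label{eq:dual}
\begin{aligned}
0 &\leq \sum_y s_y \prod_i \big[ P_i(y_i \mid 0) - a_i P_i(y_i \mid 1) \big]
= \sum_x w(x) \sum_y s_y \prod_i P_i(y_i \mid x_i) \\
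&= q + p \sum_{x \neq \zero} w(x)
= q - a^* p ,
\end{aligned}
\end{equation}
where the last step uses $\sum_{x \neq \zero} w(x) = \prod_i (1 - a_i) - 1 = -a^*$. Thus $e^{-\eps'} = q/p \geq e^{-\eps^*}$, that is, $\eps' \leq \eps^*$.
\end{proof}

\subsection{Proofs of the Corollaries}

\begin{proof}[Proof of Corollary~\ref{cor:any}]
Let $P_i(\,\cdot \mid b)$ be the law of $\M_i(b)$. Then Eq.~\ref{eq:dual} holds as written, with $y$ ranging over tuples of outputs. The expansion is legitimate because each of the $2^k$ inner series has nonnegative terms and sum at most $1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:and}]
We have $\lnot \Msym_\eps(x) \overset D= \Msym_\eps(\lnot x)$ and $\bigwedge_i x_i = \lnot \bigvee_i \lnot x_i$. Hence $g$ is a merge for $\lor$ if and only if $y \mapsto \lnot g(\lnot y)$ is a merge for $\land$ with the same budget. This correspondence sends $t_y$ to $1 - t_{\lnot y}$. The matrix formula again follows from the fact that row $x$ of $K_1 \otimes \dots \otimes K_k$ is the law of the noisy bits.
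\end{proof}

\end{document}
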